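\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ovr}{\operatorname{ovr}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Bodies far from intersection bodies]
{Bodies far from intersection bodies all of whose sections of dimension $o(n)$ are intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symmetric convex bodies in $\R^n$ whose $k$-dimensional sections are intersection bodies stay within a bounded distance of the class of intersection bodies if and only if $n/k$ is bounded. The largest distance lies between two powers of $n/k$. The same holds for zonoids and their projections. We also show that, for $p\ne2$, no condition on subspaces of a fixed dimension characterizes the subspaces of $L_p$, even up to isomorphism.
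\end{abstract}

\subjclass[2020]{52A20, 52A21, 46B20.}
\maketitle

\section{Introduction}

Intersection bodies go back to Lutwak \cite{Lu}. To an origin-symmetric star body $L$ in $\R^n$ he assigned the star body $K$ given by
$$\|\xi\|_K^{-1}=\vol_{n-1}(L\cap\xi^\perp),\qquad \xi\in S^{n-1}.$$
Bodies of this form, and their limits in the radial metric, are called {\it intersection bodies}. The answer to the Busemann--Petty problem is determined by this class: every symmetric convex body in $\R^n$ belongs to it if $n\le4$, but not if $n\ge5$ (see \cite{GKS}, \cite{Z}). By a theorem of Koldobsky \cite{K1}, the class contains the unit balls of finite-dimensional subspaces of $L_p$, $0<p\le2$. In particular it contains the polar zonoids, which correspond to $p=1$.

Ellipsoids can be recognized from their two-dimensional sections, by the Jordan--von Neumann theorem. The larger classes admit no such test. Weil \cite{W} found a non-zonoid whose hyperplane projections are zonoids. Neyman \cite{N} found spaces that do not embed isometrically in $L_p$, $p\ne2$, although their proper subspaces do. Yaskina \cite{Ya} found a convex non-intersection body whose hyperplane sections are intersection bodies. For later results in this spirit see \cite{NRZ}, \cite{Y}.

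These examples exclude an exact test, but not an approximate one. Yaskina's body, for instance, is a small perturbation of a Euclidean ball. In applications such as the slicing inequality for measures \cite{K3}, what matters is the distance to the class. This leads to the following problem. Suppose that all $k$-dimensional central sections of a convex body in $\R^n$ are intersection bodies. How far can the body be from an intersection body?

We show that the distance is bounded exactly when $k$ is proportional to $n$. Its largest value lies between $(n/k)^{1/6-o(1)}$ and $(n/k)^{1/2+o(1)}$, and the same is true for zonoids. We do not determine the exact exponent. In terms of volume, we show that five-dimensional sections already reduce the general bound $\sqrt n$ to $n^{1/4+o(1)}$. Finally, we prove the isomorphic form of Neyman's theorem. To our knowledge, it was not known whether a Banach space must embed isomorphically in $L_1$ if its three-dimensional subspaces embed isometrically.

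The corresponding problem for finite metric spaces was studied in \cite{AL}, \cite{CMM}. There one tests $k$ points at a time, whereas we must embed whole subspaces with no distortion. Several of our tools come from earlier work. We use Kashin's pair of orthonormal bases \cite{Ka}, and we separate a body from intersection bodies by a measure with small marginals, as in \cite{KlK}, \cite{KL}. Lemma \ref{Lem:KK} is a local version of a theorem of Kalton and Koldobsky \cite{KaK}. Lemma \ref{Lem:round} borrows the idea of rounding by conditioning from the theory of convex relaxations, see \cite{BRS}.

\section{Main Results}

All bodies are origin-symmetric, all sections are central and all spaces are real. We write $|x|$ for the Euclidean norm, $B_2^n$ for its unit ball, and $\sigma$ for the invariant probability measure on a sphere. The letters $c,C$ denote positive constants that may change from line to line and depend only on the indicated parameters.

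Let $\mathcal I$ be the class of intersection bodies and $\mathcal Z^*\subset\mathcal I$ the class of polar zonoids. For either class $\mathcal C$ put
\begin{align*}
d(K,\mathcal C)&=\inf\{t:\ K\subset L\subset tK \text{ for some } L\in\mathcal C\},\\
\ovr(K,\mathcal C)&=\inf\{(\vol L/\vol K)^{1/n}:\ K\subset L\in\mathcal C\}.
\end{align*}
These are the Banach--Mazur distance and the outer volume ratio distance from $K$ to $\mathcal C$. Clearly $\ovr(K,\mathcal I)\le d(K,\mathcal I)\le d(K,\mathcal Z^*)$.

Our main result is the following.

\begin{Thm}\label{Thm:main}
Let $2\le k\le n$.

\noindent (i) For every $1\le p<2$ there is a convex body $K$ in $\R^n$ such that each $k$-dimensional section of $K$ is the unit ball of a subspace of $L_p$, and
$$\ovr(K,\mathcal I)\ge c_p\left(\frac{n}{k\log^3(en/k)}\right)^{\frac{2-p}{8-2p}}.$$
For $p=1$ the sections are polar zonoids and the exponent is $1/6$.

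\noindent (ii) Let $K$ be a convex body in $\R^n$. If all its $k$-dimensional sections are intersection bodies, then $d(K,\mathcal I)\le C_\eta(n/k)^{1/2+\eta}$ for every $\eta>0$. If they are all polar zonoids, then $d(K,\mathcal Z^*)\le C\sqrt{n/k}$.
\end{Thm}

For $k\le4$ all $k$-dimensional sections of a convex body are intersection bodies, and $\ovr(K,\mathcal I)$ can be of order $\sqrt n$ by \cite{K3}, \cite{KL}. This changes at $k=5$.

\begin{Thm}\label{Thm:five}
If all five-dimensional sections of a convex body $K$ in $\R^n$, $n\ge5$, are intersection bodies, then $\ovr(K,\mathcal I)\le Cn^{1/4}\log^3n$.
\end{Thm}

\begin{Thm}\label{Thm:Banach}
Let $1\le p<\infty$, $p\ne2$, and $k\ge2$. There is a separable Banach space that is not isomorphic to a subspace of $L_p$, although all its $k$-dimensional subspaces embed isometrically in $L_p$. For $p<2$ it can be chosen not to embed isomorphically in $L_0$.
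\end{Thm}

Call a function $F$ on a subspace $E\subset\R^n$ {\it $p$-representable} if $F(x)=\int|(x,\xi)|^p\,d\mu(\xi)$ for a finite positive measure $\mu$ on the unit sphere of $E$. A norm embeds isometrically in $L_p$ if and only if its $p$-th power is $p$-representable. If $Q$ is a non-negative quadratic form, then $Q^{p/2}$ is $p$-representable.

We use the following known facts, see \cite{K1}, \cite{K2}. A star body $L$ is an intersection body if and only if $\|x\|_L^{-1}$ is a positive definite distribution. This is the case if $\|x\|_L^p$ is $p$-representable for some $0<p\le2$. By the Funk--Hecke formula, the operator
$$T_pf(x)=\int_{S^{k-1}}|(x,\xi)|^pf(\xi)\,d\sigma(\xi)\Big/\int_{S^{k-1}}|\xi_1|^p\,d\sigma(\xi)$$
multiplies spherical harmonics of degree $2l$ on $S^{k-1}$ by
\begin{equation}\label{mult}
\lambda_l=\prod_{i=0}^{l-1}\frac{p-2i}{p+k+2i}.
\end{equation}
Hence, for $0<p<2$, an even signed measure $\mu$ is determined by the function $\int|(x,\xi)|^pd\mu$, and every smooth even function on the sphere equals $T_pf$ for a smooth even $f$.

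\medskip

We begin with part (i) of Theorem \ref{Thm:main}. The norm will be built from a random quadratic form that need not be positive, but is very likely to be positive at any given point. The first lemma turns such a form into exact embeddings.

\begin{Lem}\label{Lem:transfer}
For $1\le p<2$ there is $A=A(p)\ge2$ with the following property. Let $0<\delta<1$, $2\le k\le n$, and let $Q$ be a random quadratic form on $\R^n$ taking finitely many values. Suppose that for every $x\in S^{n-1}$
$$|Q(x)|\le2\quad\text{and}\quad \PP(Q(x)<2\delta)\le(\delta/A)^{5k}.$$
Then there is a norm on $\R^n$ whose $k$-dimensional subspaces all embed isometrically in $L_p$, and
\begin{equation}\label{sandwich}
\E\, Q(x)_+^{p/2}\le\|x\|^p\le \E\, Q(x)_+^{p/2}+\delta^{p/2},\qquad x\in S^{n-1}.
\end{equation}
\end{Lem}

\pf Let $P$ be an even polynomial of degree at most $2j$ on $\R^k$, restricted to the sphere. By (\ref{mult}),
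$$|\lambda_l|^{-1}\le \frac{(k+2)(k+4)}{2-p}\binom{j+2k}{2k},\qquad l\le j.$$
The even polynomials of degree at most $2j$ form a rotation invariant space of dimension at most $\binom{2j+k}{k}$, so $\|f\|_\infty\le\binom{2j+k}{k}^{1/2}\|f\|_{L_2(\sigma)}$ on this space. Therefore
\begin{equation}\label{poly}
P=T_pf\quad\text{with}\quad \|f\|_\infty\le C_p^k(1+j/k)^{3k}\|P\|_\infty .
\end{equation}

Put $r=4k$. Let $\chi$ be the convolution of the indicator of $[\delta/2,\infty)$ with $r+1$ uniform probability densities on $[0,\delta/(2r+2)]$, and let $h(t)=\chi(t)t_+^{p/2}$. Then $h\in C^r$, $0\le h(t)\le t_+^{p/2}$, and $h(t)=t^{p/2}$ for $t\ge\delta$. The Leibniz rule gives $|h^{(r)}|\le(Cr/\delta)^r$ on $[-2,2]$. Define
$$\|x\|^p=\delta^{p/2}+\E\,h(Q(x)),\qquad x\in S^{n-1},$$
and extend by homogeneity. Then (\ref{sandwich}) holds.

By Jackson's theorem \cite[Section 4.6]{Ch}, for $j\ge2r$ the function $h$ is within $(C/j)^r\|h^{(r)}\|_\infty$ of a polynomial of degree $j$ on $[-2,2]$. So there are polynomials $h_l$, $l\ge0$, of degree at most $C2^lk/\delta$ with $|h-h_l|\le2^{-4kl}$ on $[-2,2]$. Fix a $k$-dimensional subspace $E$. Apply (\ref{poly}) to $h_0\circ Q$ and to each $(h_l-h_{l-1})\circ Q$, and sum over $l$. On the unit sphere of $E$ we get, for every value of $Q$,
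$$h\circ Q=T_pf_Q,\qquad\|f_Q\|_\infty\le(C_p/\delta)^{3k}.$$

Let $\Omega$ be the event that $Q(x)<\delta$ for some unit vector $x\in E$. The form $Q$ is $4$-Lipschitz on the sphere, so a $\delta/4$-net gives $\PP(\Omega)\le(12/\delta)^k(\delta/A)^{5k}$. If $A$ is large, then $|\E\,1_\Omega f_Q|\le\delta^{p/2}$. On $E$ we have
$$\|x\|^p=\E\,1_{\Omega^c}Q(x)^{p/2}+T_p\big(\delta^{p/2}+\E\,1_\Omega f_Q\big)(x),$$
and both terms are $p$-representable. Since $k\ge2$, this also proves the triangle inequality in $\R^n$. \qed

\medskip

The next lemma is a standard form of Kashin's theorem. Put $\omega(u)=C_0\sqrt{u\log(2e/u)}$, where $C_0$ is a large constant. This function increases on $[0,2]$.

\begin{Lem}\label{Lem:bases}
There are orthonormal bases $a_1,\dots,a_n$ and $a_{n+1},\dots,a_{2n}$ of $\R^n$ such that for all $I\subset\{1,\dots,2n\}$ and $x\in\R^n$
$$\sum_{i\in I}(x,a_i)^2\le\big(1+\omega(|I|/n)\big)|x|^2.$$
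\end{Lem}

\pf Let the second basis be the image of the first under a random orthogonal matrix $U$. The Gram matrix of $(a_i)_{i\in I}$ has norm at most $1+\|U_I\|$, where $U_I$ is the corresponding submatrix of $U$. For fixed unit vectors, $\PP(|(Ux,y)|>t)\le2e^{-nt^2/2}$. Using $1/4$-nets, the probability of failure is at most
$$\sum_{s=1}^{2n}2\cdot9^s(2en/s)^s\,e^{-n\omega(s/n)^2/8},$$
which is less than $1$ if $C_0$ is large. \qed

\medskip

Fix these bases and $1\le p<2$. For a small $\varepsilon>0$ put
$$\ell=\log(1/\varepsilon),\qquad\rho=\varepsilon^{p/(2-p)},\qquad\delta=\varepsilon\rho,$$
so that $\delta^{p/2}=\rho$. Let $w_1,\dots,w_{2n}$ be independent random variables equal to $1$ with probability $\rho$ and to $0$ otherwise. Define
\begin{equation}\label{Def:Q}
Q(x)=\sum_{i=1}^{2n}w_i(x,a_i)^2-(\rho-3\delta)|x|^2 .
\end{equation}
At a typical unit vector the sum is close to $2\rho$. At $a_i$ it is usually close to $\rho$, and the second term nearly cancels it. Let $E_I=\operatorname{span}\{a_i:i\in I\}$, and let $\Delta(x)$ be the Euclidean distance from $x$ to the union of all $E_I$ with $|I|\le n/\ell$.

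\begin{Lem}\label{Lem:tail}
There is an absolute constant $\varepsilon_0>0$ such that for $\varepsilon<\varepsilon_0$ and $x\in S^{n-1}$
$$\PP\big(Q(x)<\rho\Delta(x)^2+2\delta\big)\le\exp(-c\rho\varepsilon^2n/\ell^2).$$
\end{Lem}

\pf Put $y_i=(x,a_i)$, $Z=\sum w_iy_i^2$ and $\Delta=\Delta(x)$. The event in question is $Z<\rho(1+\Delta^2-\varepsilon)$. Let $\tau=c_1\varepsilon/\ell^2$. The constant $c_1$ is chosen below, and $\varepsilon_0$ is then taken so small that $\ell\ge2$ and $\varepsilon^2\le\tau\le1/(2\ell)$.

We have $\sum y_i^2=2$, and $1-e^{-v}\ge v-\int_0^1(v-t)_+\,dt$ for $v\ge0$. Hence
$$\log\E e^{-\tau nZ}\le-\rho\sum_i\big(1-e^{-\tau ny_i^2}\big)\le-\rho n\Big(2\tau-\int_0^1m(t)\,dt\Big),$$
where
$$m(t)=\max_I\Big(\tau\sum_{i\in I}y_i^2-t|I|/n\Big)\le2\tau .$$
Let $2\tau\ell\le t\le1$ and $u=|I|/n$. If $u>1/\ell$, the expression under the maximum is negative. If $u\le1/\ell$, the projection of $x$ onto $E_I$ has squared length at most $1-\Delta^2$. Applying Lemma \ref{Lem:bases} to this projection,
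$$\sum_{i\in I}y_i^2\le1-\Delta^2+\omega(\max\{u,\tau^2\})\le1-\Delta^2+C\sqrt\ell\,(\sqrt u+\tau).$$
Maximizing over $u$ gives $m(t)\le\tau(1-\Delta^2)+C\tau^2\ell/t$. Consequently
$$\int_0^1m(t)\,dt\le\tau(1-\Delta^2)+C\tau^2\ell^2\le\tau(1-\Delta^2+\varepsilon/2)$$
for small $c_1$. By Markov's inequality the probability is at most $e^{-\rho n\tau\varepsilon/2}$. \qed

\medskip

Now define $\varepsilon$ by
\begin{equation}\label{Def:eps}
\rho\varepsilon^2=\varepsilon^{(4-p)/(2-p)}=B\,\frac kn\log^3\frac{en}k ,
\end{equation}
where $B=B(p)\ge1$ is large. If $\varepsilon\ge\varepsilon_0$, part (i) holds for the Euclidean ball with a small $c_p$, so assume that $\varepsilon<\varepsilon_0$. We have $\ell\le\log(n/k)$ and $\log(A/\delta)\le C_p\ell$. By Lemma \ref{Lem:tail}, the form (\ref{Def:Q}) satisfies the hypothesis of Lemma \ref{Lem:transfer} when $B$ is large. Let $K$ be the unit ball of the resulting norm.

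\begin{Lem}\label{Lem:K}
We have $\|a_i\|_K\le C\sqrt\delta$ for all $i$, and $\vol K\le(C/\sqrt\rho)^n\vol B_2^n$.
\end{Lem}

\pf By (\ref{Def:Q}),
$$Q(a_i)=w_i+3\delta+\sum_{j\ne i}(w_j-\rho)(a_i,a_j)^2 .$$
Lemma \ref{Lem:bases} with $|I|=2$ gives $(a_i,a_j)^2\le C\log(en)/n$ for $j\ne i$. So the last sum has mean zero and variance at most $C\rho\log(en)/n$. This is at most $C\delta^2$, by (\ref{Def:eps}) and the inequality $k\log(en/k)\ge\log(en)$. Now (\ref{sandwich}) gives $\|a_i\|_K^p\le\rho+C\delta^{p/2}\le C\delta^{p/2}$.

The probability in Lemma \ref{Lem:tail} is less than $1/2$, so (\ref{sandwich}) also gives
$$\|x\|_K^2\ge\tfrac\rho4\big(\Delta(x)^2+\varepsilon|x|^2\big).$$
Thus $\frac12\sqrt\rho\,K$ is covered by the ellipsoids $\{\operatorname{dist}(x,E_I)^2+\varepsilon|x|^2\le1\}$ with $|I|\le n/\ell$. There are at most $4^n$ of them, and each has volume at most $\varepsilon^{-|I|/2}\vol B_2^n\le e^{n/2}\vol B_2^n$. \qed

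\begin{Lem}\label{Lem:L}
If an intersection body $L$ contains the convex hull of the points $\pm a_i$, then $\vol L\ge c^n\vol B_2^n$.
\end{Lem}

\pf For $\xi\in S^{n-1}$ let $I_\xi$ be the set of $i$ with $|(a_i,\xi)|\ge1/(2\sqrt n)$. Then $\sum_{i\in I_\xi}(a_i,\xi)^2\ge3/2$. By Lemma \ref{Lem:bases}, $|I_\xi|\ge2\beta n$ for an absolute constant $\beta\in(0,1)$. Put $\gamma=1-\beta/2$ and
$$Y=(1-\gamma)\sum_{j\ge0}\gamma^js_ja_{i_j},$$
where the $s_j$ are uniform on $[-1,1]$, the $i_j$ are uniform on $\{1,\dots,2n\}$, and all are independent. Then $Y\in L$. If $J$ is the first $j$ with $i_j\in I_\xi$, then $\PP(J\ge j)\le(1-\beta)^j$. Conditioning on everything except $s_J$, we see that $(Y,\xi)$ has a density bounded by $\sqrt n\,(1-\gamma)^{-1}\E\gamma^{-J}\le C\sqrt n$.

By approximating $2L$, we may assume that $L$ is the intersection body of a star body. Then there is a continuous $g>0$ on the sphere such that
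$$\|x\|_L^{-1}=\lim_{t\to0}\frac1{2t}\int_{\{|(x,\xi)|\le t\}}g(\xi)\,d\sigma(\xi),\qquad x\ne0,$$
and the convergence is uniform on the sphere. Fatou's lemma gives $1\le\E\|Y\|_L^{-1}\le C\sqrt n\int g\,d\sigma$. A coordinate on the sphere has density at least $c\sqrt n$ at zero, so
$$(\vol L/\vol B_2^n)^{1/n}\ge\int\|x\|_L^{-1}d\sigma\ge c\sqrt n\int g\,d\sigma\ge c.$$
\qed

\medskip

Lemmas \ref{Lem:K} and \ref{Lem:L} give $\ovr(K,\mathcal I)\ge c\sqrt{\rho/\delta}=c\,\varepsilon^{-1/2}$. By (\ref{Def:eps}), this proves Theorem \ref{Thm:main}(i).

\medskip

We turn to the upper bounds. From now on $K$ is an arbitrary convex body and $\|\cdot\|=\|\cdot\|_K$. Two elementary estimates will each be used twice.

First, by John's theorem there are vectors $v_1,v_2,v_3$ with $|y|\le\|\sum y_iv_i\|\le\sqrt3|y|$ for $y\in\R^3$. If $y^0$ minimizes $\|x+\sum y_iv_i\|$, the triangle inequality gives $\|x+\sum y_iv_i\|\ge\frac12|y-y^0|$. Hence, for every random vector $y$ in $\R^3$ with density at most $1$,
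\begin{equation}\label{negmom}
\E\Big\|x+\sum y_iv_i\Big\|^{-2}\le C,\qquad x\in\R^n.
\end{equation}

Second, let $X_1,\dots,X_M\ge0$ be random variables with $\sum_i\PP(X_i>t)\le Ct^{-s}$ for all $t>0$. Then for $t\ge2$
\begin{equation}\label{trunc}
\PP\Big(\sum X_i>t\Big)\le\frac1t\sum\E\min\{X_i,t\}\le
\begin{cases}C_s\,t^{-s},&0<s<1,\\ C\,t^{-1}\log(Mt),&s=1.\end{cases}
\end{equation}

\begin{Lem}\label{Lem:KK}
Let $k\ge5$ and $2/3\le q<1$. If all $k$-dimensional sections of $K$ are intersection bodies, then there is a continuous function $F$ on $\R^n$ that is $q$-representable on every $(k-3)$-dimensional subspace and satisfies $c\|x\|^q\le F(x)\le C_q\|x\|^q$.
\end{Lem}

\pf Let $G=\sum g_iv_i$, where $g_1,g_2,g_3$ are independent standard Gaussians, and put $\Phi(x)=\E\|x+G\|^{-1}$. By (\ref{negmom}) and the Cauchy--Schwarz inequality, $c\le\Phi(0)\le C$, $|\Phi(x)-\Phi(x')|\le C\|x-x'\|$, and
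$$\Phi(x)\le2\|x\|^{-1}+C\,\PP(\|G\|>\|x\|/2)^{1/2}\le C\|x\|^{-1}.$$
Let $E$ be a $k$-dimensional subspace containing $v_1,v_2,v_3$. On $E$, the function $\Phi$ is the convolution of a positive definite distribution with a Gaussian measure, so it is positive definite. By Bochner's theorem, $\Phi(x)=\int\cos(x,\xi)\,d\mu(\xi)$ on $E$, with $\mu\ge0$. Therefore
$$F(x)=\int_0^\infty\big(\Phi(0)-\Phi(tx)\big)t^{-1-q}\,dt$$
is $q$-representable on $E$. Every $(k-3)$-dimensional subspace lies in such an $E$. The bounds for $F$ and its continuity follow from the estimates for $\Phi$. \qed

\begin{Lem}\label{Lem:round}
Let $21\le k\le n$ and $2/3\le q\le1$. Let $F$ be continuous on $\R^n$, positive away from the origin, and $q$-representable on every $k$-dimensional subspace. If $b_1,\dots,b_M$ span $\R^n$, there is a $q$-representable function $F^*\ge F$ on $\R^n$ with
$$\sum_{i=1}^MF^*(b_i)\le C_q(M/k)^{1-q/2}\sum_{i=1}^MF(b_i).$$
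\end{Lem}

\pf Averaging $F$ over rotations close to the identity preserves the hypothesis and changes $F$ by at most a factor $2$. So we may assume that $F$ is smooth on the sphere. Then $F(x)=\Lambda(|(x,\xi)|^q)$, where $\Lambda(G)=\int Gf\,d\sigma$ and $f$ is smooth and even. The function $f$ may change sign, but $\Lambda$ has the following property.

\smallskip
\noindent $(*)$ {\it If $G\ge0$ is even, homogeneous of degree $q$, integrable on the sphere, and depends on at most $k$ linear forms in $\xi$, then $\Lambda(G)\ge0$.}
\smallskip

Indeed, suppose that $G$ depends only on the orthogonal projection $P_E\xi$, where $\dim E=k$. The image $\nu$ of $|P_E\xi|^qf\,d\sigma$ under $\xi\mapsto P_E\xi/|P_E\xi|$ is an even signed measure representing $F$ on $E$. By uniqueness $\nu\ge0$, and $\Lambda(G)=\int G\,d\nu$.

Put $u(\xi)=(\sum|(b_i,\xi)|^q)^{1/q}$ and $t_i=|(b_i,\xi)|^q/u^q$, so that $\sum t_i=1$. For a word $I=(i_1,\dots,i_m)$ in the letters $1,\dots,M$ put $t_I=t_{i_1}\cdots t_{i_m}$, $V_I=\operatorname{span}\{b_{i_1},\dots,b_{i_m}\}$, and
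$$\Lambda_I(x,\alpha)=\Lambda\big(t_I\,|(x,\xi)|^\alpha u^{q-\alpha}\big),\qquad0\le\alpha\le3.$$

To apply $(*)$, we write powers of $u$ as averages of functions of a few linear forms. Let $Y=\sum\zeta_ib_i$, where the $\zeta_i$ are independent standard symmetric $q$-stable variables. Then $(Y,\xi)$ is distributed as $u(\xi)\zeta_1$. For $r\ge1$ take $2r+1$ independent copies $Y_l$ of $Y$, and let $R_r(\xi)$ be the median of the numbers $|(Y_l,\xi)|$. When $u(\xi)=1$ we have $\PP(R_r<t)=O(t^{r+1})$ and $\PP(R_r>t)=O(t^{-q(r+1)})$. Hence
$$\E R_r(\xi)^\beta=c(r,\beta)\,u(\xi)^\beta,\qquad 0<c(r,\beta)<\infty,\qquad-r\le\beta\le q.$$

Suppose that $3m+9\le k$. Express the factor $u^{-qm}$ of $t_I$ through $R_m$, and the factor $u^{q-\alpha}$ through an independent median $R'$ distributed as $R_3$. For fixed values of the stable vectors, the integrand depends on $m+(2m+1)+7+1\le k$ linear forms. By $(*)$ and Fubini's theorem, $c(3,q-\alpha)\Lambda_I(x,\alpha)$ is the $\alpha$-th moment of $|(x,\xi)|/R'$ under a positive measure that does not depend on $\alpha$. H\"older's inequality gives, for $\alpha=(1-\theta)\alpha_0+\theta\alpha_1$ and $0\le\theta\le1$,
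\begin{equation}\label{holder}
0\le\Lambda_I(x,\alpha)\le C_q\,\Lambda_I(x,\alpha_0)^{1-\theta}\Lambda_I(x,\alpha_1)^\theta .
\end{equation}
In the same way, $(*)$ shows that $\Lambda_I(\cdot,q)$ is $q$-representable on $V_I$, and that
\begin{equation}\label{subadd}
|\Lambda_I(x,q)-\Lambda_I(y,q)|\le\Lambda_I(x-y,q),\qquad x,y\in\R^n.
\end{equation}

Let $j=\lfloor k/3\rfloor-6$. All of the above applies to words of length at most $j+3$. From now on $I$ runs over the words of length $j$. Put $m_I=\Lambda(t_Iu^q)\ge0$ and $S_I(x)=\Lambda_I(x,2)$. Then $S_I$ is a non-negative quadratic form. Choose a linear projection $P_I$ onto $V_I$ whose kernel is $S_I$-orthogonal to $V_I$, so that $S_I(x-P_Ix)\le S_I(x)$. With the constant from (\ref{holder}), define
$$H(x)=C_q\sum_Im_I^{1-q/2}S_I(x-P_Ix)^{q/2},\qquad F^*(x)=\sum_I\Lambda_I(P_Ix,q)+H(x).$$
The function $F^*$ is $q$-representable on $\R^n$. Since $\sum_I\Lambda_I(x,q)=F(x)$, inequalities (\ref{holder}) and (\ref{subadd}) give $F\le F^*\le F+2H$.

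It remains to estimate $H(b_i)$. Words containing the letter $i$ contribute nothing to it. Put
$$N_i(\alpha)=\sum_{I\not\ni i}\Lambda_I(b_i,\alpha)=\Lambda\big(u^qt_i^{\alpha/q}(1-t_i)^j\big),\qquad W=\Lambda(u^q)=\sum_lF(b_l).$$
Then $N_i(0)\le W$. For $r=1,2$ we have $F(b_i)=\sum_{I'}\Lambda(u^qt_it_{I'})$, where $I'$ runs over the words of length $j+r$, and all the terms are non-negative. Keeping only the words in which $i$ occurs exactly $r$ times, we get
$$\binom{j+r}{r}N_i\big((r+1)q\big)\le F(b_i).$$
Since $2q\le2\le3q$, (\ref{holder}) and H\"older's inequality for sums give $N_i(2)\le C_qj^{1-2/q}F(b_i)$. Therefore
$$H(b_i)\le C_qN_i(0)^{1-q/2}N_i(2)^{q/2}\le C_q(W/j)^{1-q/2}F(b_i)^{q/2}.$$
Summing over $i$ gives $\sum H(b_i)\le C_q(M/j)^{1-q/2}W$. This proves the lemma, because $j\ge ck$ and $M\ge k$. \qed

\medskip

To make $M$ proportional to $n$ when $q=1$, we use a theorem of Reis and Rothvoss \cite[Theorem 1]{RR}. It states that for every real matrix $A$ with $n$ columns and every $0<\varepsilon\le1$ there is a non-negative diagonal matrix $D$, with at most $Cn/\varepsilon^2$ non-zero entries, such that $(1-\varepsilon)\|A\xi\|_1\le\|DA\xi\|_1\le(1+\varepsilon)\|A\xi\|_1$ for all $\xi$.

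\begin{Lem}\label{Lem:few}
Let $2/3\le q\le1$ and let $\lambda$ be a finitely supported probability measure on $K$. There are vectors $b_1,\dots,b_M$ spanning $\R^n$, with $M\le Cn$, such that
$$\sum\|b_i\|^q\le C_q\quad\text{and}\quad\int|(x,\xi)|^qd\lambda(x)\le\sum|(b_i,\xi)|^q\quad\text{for all }\xi.$$
\end{Lem}

\pf Spanning can be achieved by adding $n$ very short vectors. Let $\lambda$ have masses $\lambda_l$ at the points $x_l$. If $q=1$, apply the theorem just quoted, with $\varepsilon=1/2$, to the matrix whose rows are $\lambda_l(x_l\oplus1)\in\R^{n+1}$. Then $\sum D_{ll}\lambda_l\le3/2$, and the non-zero vectors among $2D_{ll}\lambda_lx_l$ have the required properties.

If $q<1$, put $s=(1+q)/2$ and $Y=\sum\lambda_l^{1/s}\zeta_lx_l$, with independent standard symmetric $s$-stable variables $\zeta_l$. By (\ref{trunc}), $\E\|Y\|^q\le C_q$. The variable $(Y,\xi)$ is distributed as $\zeta_1(\int|(x,\xi)|^sd\lambda)^{1/s}$. So for each $\xi$ the inequality
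$$|(Y,\xi)|^q\ge c_q\int|(x,\xi)|^qd\lambda(x)$$
holds with probability at least $1/2$. Complements of slabs form a class of Vapnik--Chervonenkis dimension $O(n)$. Take $M=Cn$ independent copies $Y_i$ of $Y$. By the uniform law of large numbers \cite[Section 8.3]{V}, with probability at least $3/4$, for every $\xi$ the inequality holds for at least $M/4$ of them. With probability at least $3/4$ we also have $\sum\|Y_i\|^q\le C_qM$. Put $b_i=(4/(c_qM))^{1/q}Y_i$. \qed

\medskip

We can now prove Theorem \ref{Thm:main}(ii). For $k<24$ it follows from John's theorem, so let $k\ge24$. For polar zonoids take $q=1$ and $F=\|\cdot\|$. For intersection bodies take $q\in[2/3,1)$ with $1/q\le1+\eta$, and $F$ from Lemma \ref{Lem:KK}.

Let $\mathcal N\subset K$ be a finite $1/2$-net of $K$ in its own norm. By Lemmas \ref{Lem:round} and \ref{Lem:few}, for every probability measure $\lambda$ on $\mathcal N$ there is a $q$-representable $F^*\ge F$ with
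$$\int F^*d\lambda\le\sum F^*(b_i)\le C_q(n/k)^{1-q/2}=:D.$$
The $q$-representable majorants of $F$ form a convex set. By the separation theorem in $\R^{\mathcal N}$, one of them is at most $2D$ at every point of $\mathcal N$. Being subadditive, it is at most $2D/(1-2^{-q})$ on $K$. Thus $c\|x\|^q\le F^*(x)\le CD\|x\|^q$. The body $\{F^*\le1\}$ is an intersection body, and a polar zonoid if $q=1$. Its distance from $K$ is at most $C_q(n/k)^{1/q-1/2}$. This completes the proof of Theorem \ref{Thm:main}.

\medskip

For Theorem \ref{Thm:five} we first choose a position of $K$.

\begin{Lem}\label{Lem:pos}
After a linear transformation, $K$ is contained in a polar zonoid $L$ with $(\vol L)^{1/n}\le C$, and there are vectors $b_1,\dots,b_M$, $M\le Cn$, with
\begin{equation}\label{dom}
\sum\|b_i\|\le C\quad\text{and}\quad u(\xi):=\sum|(b_i,\xi)|\ge|\xi|\quad\text{for all }\xi.
\end{equation}
\end{Lem}

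\pf The $1$-representable functions $N\le\|\cdot\|$ form a compact convex set. Choose one whose unit ball $L$ has the least volume. Differentiating the volume along the segment from $\|\cdot\|_L$ to any other such $N$, we get $\int N\|x\|_L^{-n-1}d\sigma\le\int\|x\|_L^{-n}d\sigma$. So the mean of $N$ over $L$ is at most $1$.

Apply a linear map that makes the covariance matrix of the uniform distribution on $L$ equal to the identity. Then half of $L$ lies in $\sqrt{2n}B_2^n$, so $(\vol L)^{1/n}\le C$. By Borell's lemma, the mean of $|(x,\xi)|$ over $L$ is at least $c|\xi|$. It follows that $\max_{x\in K}\int|(x,\xi)|\,d\mu(\xi)\ge c$ for every probability measure $\mu$ on the sphere. By the Hahn--Banach theorem in $C(S^{n-1})$, there is a finitely supported probability measure $\lambda$ on $K$ with $\int|(x,\xi)|\,d\lambda(x)\ge c|\xi|/2$ for all $\xi$. Now apply Lemma \ref{Lem:few} with $q=1$ and rescale the vectors. \qed

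\begin{Lem}\label{Lem:five}
If all five-dimensional sections of $K$ are intersection bodies and {\rm(\ref{dom})} holds with $M\le Cn$, then $(\vol K)^{1/n}\ge c\,n^{-1/4}\log^{-3}n$.
\end{Lem}

\pf Include $v_1,v_2,v_3$ among the $b_i$. Averaging $\|x\|^{-1}$ over small rotations, we get a function $\varphi$ within a factor $2$ of $\|x\|^{-1}$ that is smooth away from the origin and positive definite on every five-dimensional subspace. The function $f=(2\pi)^{-n}\hat\varphi$ is continuous away from the origin and homogeneous of degree $1-n$. Its marginal on a five-dimensional subspace $E$ is given by an absolutely convergent integral, and is a positive multiple of the Fourier transform of $\varphi|_E$. Hence
\begin{equation}\label{pos5}
\int_{\R^n}Gf\,d\xi\ge0
\end{equation}
whenever $G\ge0$ depends on five linear forms and $Gf$ is integrable.

Let $Y=\sum\zeta_ib_i$ with independent standard Cauchy variables $\zeta_i$. Let $Y_1,\dots,Y_4$ be copies of $Y$ and $g_1,\dots,g_4$ standard Gaussians, all independent. Put $Z=\sum g_lY_l$ and $\psi(t)=\E e^{-t|g_1|}$. Then $\E e^{-(Y,\xi)^2/2}=\psi(u(\xi))$, the vector $Z$ has characteristic function $\psi(u)^4$, and $t\psi(t)\to\sqrt{2/\pi}$ as $t\to\infty$. Define a number $m$ and a symmetric matrix $\Sigma$ by
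$$m=\E\varphi(Z)=\int\psi(u)^4f\,d\xi,\qquad(\Sigma x,y)=\int(x,\xi)(y,\xi)\psi(u)^4f\,d\xi .$$

We first bound $\Sigma$ from below. Apply (\ref{pos5}) to
$$G(\xi)=\big((x,\xi)^2-2+2\cos(x,\xi)\big)\prod_{l\le4}e^{-(Y_l,\xi)^2/2}$$
and take the expectation. This gives $(\Sigma x,x)\ge2(m-\E\varphi(x+Z))$. The vector $Z$ is distributed as $\Theta Y$, where $\Theta=\sum|g_l|$ and $\E\Theta^{-2}<\infty$. So (\ref{negmom}) and (\ref{trunc}) give $\E\|x+Z\|^{-2}\le C$ and $\PP(\|Z\|>t)\le Ct^{-1}\log(nt)$ for $t\ge2$. Therefore $m\ge c/\log n$, while for $\|x\|=t\ge4$
$$\E\varphi(x+Z)\le4/t+C\big(t^{-1}\log(nt)\big)^{1/2}.$$
This is at most $m/2$ when $t$ is a large multiple of $\log^3n$. By homogeneity,
\begin{equation}\label{below}
(\Sigma x,x)\ge c\,m\,\|x\|^2\log^{-6}n,\qquad x\in\R^n.
\end{equation}

Next we bound the trace of $\Sigma$. Let $G(\xi)=|(b_i,\xi)(b_j,\xi)|\pm(b_i,\xi)(b_j,\xi)$. Using (\ref{pos5}) with $b_i,b_j,Y_1,Y_2,Y_3$, we get
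$$\int Ge^{-\tau G}\psi(u)^3f\,d\xi\ge0,\qquad\tau>0.$$
Pass to polar coordinates, divide by $\log(1/\tau)$ and let $\tau\to0$. By dominated convergence, $\int Gu^{-3}f\,d\sigma\ge0$. This integral is a positive multiple of $\int G\psi(u)^4f\,d\xi$. Consequently
$$\sum_{i,j}|(\Sigma b_i,b_j)|\le\int u^2\psi(u)^4f\,d\xi=Cm,$$
where the equality again follows from polar coordinates. Let $\Gamma$ be a standard Gaussian vector in $\R^n$. Using (\ref{dom}) twice, we bound the Hilbert--Schmidt norm:
$$\|\Sigma\|_{HS}\le C\,\E|\Sigma\Gamma|\le C\,\E\,u(\Sigma\Gamma)\le C\sum_i|\Sigma b_i|\le C\sum_iu(\Sigma b_i)\le Cm.$$
Thus $\operatorname{tr}\Sigma\le Cm\sqrt n$, and (\ref{below}) gives $\E\|\Gamma\|^2\le C\sqrt n\log^6n$. Finally, $(\vol K)^{1/n}\ge c/\E\|\Gamma\|$ by Jensen's inequality in polar coordinates. \qed

\medskip

Theorem \ref{Thm:five} follows from Lemmas \ref{Lem:pos} and \ref{Lem:five}. For Theorem \ref{Thm:Banach} we still need examples with $p>2$.

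\begin{Lem}\label{Lem:large}
Let $p>2$, $k\ge2$ and $0<\varepsilon<1$. For large $n$ there is a norm on $\R^n$ whose $k$-dimensional subspaces embed isometrically in $L_p$, while every linear embedding of the whole space in $L_p$ has distortion at least $c_p\varepsilon^{-1/p}$.
\end{Lem}

\pf Let $\kappa=\E(1+g^2)^{p/2}$, where $g$ is a standard Gaussian variable, and let $M=\lfloor n^{p/2}/(2^{p+1}\kappa)\rfloor$. Take independent standard Gaussian vectors $\Gamma_1,\dots,\Gamma_M$ in $\R^n$ and put
$$F(x)=\frac1M\sum_i\big(|x|^2+(x,\Gamma_i)^2\big)^{p/2}-(1-\varepsilon)\kappa|x|^p.$$
With probability tending to one, $\sqrt n/2\le|\Gamma_i|\le2\sqrt n$ for all $i$.

For $y\in\R^k$ let $B_y=\mathrm{Id}+y\otimes y$. Writing the Gaussian density with covariance $B_y$ in polar coordinates, we get on $\R^k$
$$\big(|x|^2+(x,y)^2\big)^{p/2}=T_pf_y(x),\qquad f_y(\xi)=(\det B_y)^{-1/2}(B_y^{-1}\xi,\xi)^{-(k+p)/2}.$$
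If $y$ is a standard Gaussian vector, then $\E f_y\equiv\kappa$ by rotation invariance. Choose a smooth radial function $0\le\chi\le1$ with compact support such that $\E\chi(y)f_y\ge(1-\varepsilon/2)\kappa$. The function $\chi(y)f_y(\xi)$ is bounded and Lipschitz, with constants independent of $n$.

Consider the pairs $(U,\xi)$, where $U$ is a $k\times n$ matrix with orthonormal rows and $\xi\in S^{k-1}$. They have a $1/n$-net of size $e^{C_kn\log n}$, and $n\log n=o(M)$. By Hoeffding's inequality on this net and the bound on $|\Gamma_i|$, with probability tending to one
$$\frac1M\sum_i\chi(U\Gamma_i)f_{U\Gamma_i}(\xi)>(1-\varepsilon)\kappa\quad\text{for all }U,\xi.$$
On this event the restriction of $F$ to any $k$-dimensional subspace is $T_p$ of a positive function. So $F^{1/p}$ is a norm whose $k$-dimensional subspaces embed isometrically in $L_p$.

Put $\theta_i=\Gamma_i/|\Gamma_i|$. Then $F(\theta_i)\ge|\Gamma_i|^p/M-\kappa\ge1$. By Chebyshev's inequality, $\int F\,d\sigma\le2\varepsilon\kappa$ with probability tending to one. By Chevet's inequality \cite[Section 8.7]{V},
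$$\E\max_{|\xi|=1}\Big(\sum_i|(\Gamma_i,\xi)|^p\Big)^{1/p}\le C_p\big(\sqrt n+M^{1/p}\big)\le C_p\sqrt n .$$
So we can fix the $\Gamma_i$ with all the preceding properties and with $\sum|(\theta_i,\xi)|^p\le C_p|\xi|^p$ for all $\xi$. Since $M\int|(x,\xi)|^pd\sigma(x)\ge c_p|\xi|^p$, every $p$-representable $F^*$ satisfies $\frac1M\sum F^*(\theta_i)\le C_p\int F^*d\sigma$. If $F\le F^*\le D^pF$, this gives $1\le C_pD^p\varepsilon$. \qed

\medskip

To prove Theorem \ref{Thm:Banach}, fix $k$. If $p<2$, let $X_m$ be the spaces from Theorem \ref{Thm:main}(i) with $n\to\infty$. If $p>2$, let them be the spaces from Lemma \ref{Lem:large} with $\varepsilon\to0$. Let $X$ be their $\ell_p$-sum. A $k$-dimensional subspace of $X$ lies in an $\ell_p$-sum of subspaces of the $X_m$ of dimension at most $k$, so it embeds isometrically in $L_p$. The spaces $X_m$ do not embed uniformly in $L_p$, so $X$ does not embed in $L_p$. Suppose that $p<2$ and $X$ embeds in $L_0$. Then it embeds in $L_{1/2}$ by Nikishin's theorem \cite{Ni}. The unit balls of the $X_m$ are then within a bounded distance of $\mathcal I$, contrary to Theorem \ref{Thm:main}(i). \qed

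\medskip

\noindent{\bf Remark 1.} By polarity, Theorem \ref{Thm:main} also settles the isomorphic form of the question considered by Weil \cite{W}. A symmetric convex body in $\R^n$ whose $k$-dimensional projections are zonoids is within $C\sqrt{n/k}$ of a zonoid, and its distance from the zonoids can be at least $c(n/k)^{1/6}\log^{-1/2}(en/k)$.

\smallskip
\noindent{\bf Remark 2.} The space in Theorem \ref{Thm:Banach} satisfies every norm inequality in $k$ vectors that holds in $L_p$. For example, there is a Banach space that satisfies Hlawka's inequality
$$\|x+y\|+\|y+z\|+\|z+x\|\le\|x\|+\|y\|+\|z\|+\|x+y+z\|$$
and is not isomorphic to a subspace of $L_1$, or even of $L_0$. For the isometric statement see \cite{N} and the survey \cite{MN}.

\smallskip
\noindent{\bf Remark 3.} Koldobsky \cite{K3} proved that
$$\int_Kf\le2\ovr(K,\mathcal I)\,(\vol K)^{1/n}\max_{\xi\in S^{n-1}}\int_{K\cap\xi^\perp}f$$
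for every even continuous $f\ge0$. For general convex bodies the best constant in this slicing inequality has order $\sqrt n$ \cite{KL}. By Theorem \ref{Thm:five} it is $O(n^{1/4}\log^3n)$ when the five-dimensional sections are intersection bodies. The same theorem shows that the exponent $1/6$ in Theorem \ref{Thm:main}(i) cannot be raised above $1/4$. The best exponents, both for $\ovr$ and for $d$, remain open.

\end{document}
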